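\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\GG{\mathrm{G}}
\def\d{\mathrm{d}}
\def\vol{\mathrm{vol}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{Convergence of the Laplacian coflow on 3-Sasakian 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 3-Sasakian 7-manifold carries two 7-dimensional families of coclosed $\GG_2$-structures with constant coefficients in the 3-Sasakian forms. We prove that the Laplacian coflow starting anywhere in these families exists for all time and converges, after rescaling, to a nearly parallel $\GG_2$-structure, and we find the optimal rates. This removes the circle symmetry assumed by Kennon and Lotay. It follows that every homogeneous coclosed $\GG_2$-structure on the 7-sphere flows to the round or the squashed nearly parallel structure. On the Aloff--Wallach space $N(1,1)$ the invariant coclosed 4-forms make up two 10-dimensional components. We prove convergence on the whole of one component and on an open subset of the other.
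\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nearly parallel \texorpdfstring{$\GG_2$}{G2}-structures}
Let $\varphi$ be a $\GG_2$-structure on a 7-manifold, with dual 4-form $\psi=*\varphi$. It is \emph{coclosed} if $\d\psi=0$, and \emph{nearly parallel} if $\d\varphi=\lambda\psi$ for a constant $\lambda\neq0$. Nearly parallel structures induce positive Einstein metrics \cite{FKMS}, and one would like to reach them by deforming coclosed structures, which are far more plentiful.

\subsection{Geometric flows}
The \emph{Laplacian coflow} of closed 4-forms,
\begin{equation}\label{eq:coflow}
\frac{\partial\psi}{\partial t}=\Delta_\psi\psi=\d*\d\varphi,
\end{equation}
was introduced, with the opposite sign, in \cite{KMT}. It is modelled on Bryant's \emph{Laplacian flow} $\partial_t\varphi=\Delta_\varphi\varphi$ \cite{Bryant}. Nearly parallel structures expand self-similarly under both flows. Equation \eqref{eq:coflow} is not weakly parabolic \cite{Grigorian}. We work in finite-dimensional families to which the flows are tangent, and ``the solution'' always means the unique solution inside the family.

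\subsection{3-Sasakian 7-manifolds}
A 3-Sasakian manifold $M^7$ fibres over a 4-orbifold $N$ and carries canonical 1-forms $\eta_i$ and 2-forms $\omega_i$, $i=1,2,3$ (see \S\ref{sec:structures}). Consider
\begin{equation}\label{eq:family}
\psi=q\,\vol_N-\sum_{i,l}X_{il}\,\eta_j\wedge\eta_k\wedge\omega_l,
\end{equation}
where $(i,j,k)$ is cyclic, $q>0$ is a constant, and $X$ is a constant symmetric matrix with $\det X>0$. These are the 4-forms of coclosed $\GG_2$-structures. They form two 7-dimensional families: $\cC_{1}$, where $X$ is positive definite, and $\cC_{-1}$, where $X$ has two negative eigenvalues. The first contains the squashed nearly parallel structure $\psi^{np}$, with $q=1$ and $X=\frac15I$. The second contains $\psi^{ts}$, with $q=1$ and $X=\diag(-1,-1,1)$, which is nearly parallel and induces the 3-Sasakian metric.

Kennon and Lotay \cite{KL} introduced the 4-parameter families in which $X$ is diagonal. Their main theorem \cite[Theorem 1.1]{KL} gives convergence of the rescaled coflow to $\psi^{np}$ or $\psi^{ts}$ when two eigenvalues of $X$ coincide, so that the rescaled flow is planar. They left the case of three distinct eigenvalues open \cite[\S2.4]{KL}. Lotay and Stein \cite{LS} deduced a normalised version of that theorem in the same 3-parameter families, and showed that both limits are unstable for a normalisation of Grigorian's modified coflow. For the Ricci flow on spheres, the analogous 4-parameter problem was studied by Sbiti \cite{Sbiti}.

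\subsection{Main results}
Our main theorem treats the full families and gives the rate of convergence.

\begin{theorem}\label{thm:main}
Let $M$ be a 3-Sasakian 7-manifold and let $\epsilon\in\{\pm1\}$. The Laplacian coflow starting at any element of $\cC_\epsilon$ exists for all $t\geq0$. As $t\to\infty$,
\begin{align}
t^{-2}\psi(t)&=\left(\tfrac{72}{5}\right)^2\psi^{np}+O(t^{-8/9})&&\text{if }\epsilon=1,\label{eq:rate.np}\\
t^{-2}\psi(t)&=64\,\psi^{ts}+O(t^{-1/2})&&\text{if }\epsilon=-1.\label{eq:rate.ts}
\end{align}
In \eqref{eq:rate.ts} the 3-Sasakian forms are rotated so that $X(0)$ is diagonal with its positive entry last. Neither exponent can be improved.
\end{theorem}

The simply connected homogeneous 3-Sasakian 7-manifolds are $S^7$ and $N(1,1)=\SU(3)/\mathrm{U}(1)$ \cite{BG}. On these we can replace the ansatz by homogeneity.

\begin{theorem}\label{thm:hom}
\leavevmode
\begin{enumerate}
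\item[(a)] The Laplacian coflow starting at any homogeneous coclosed $\GG_2$-structure on $S^7$ exists for all $t\geq 0$. After rescaling it converges to a structure diffeomorphic to the round or the squashed nearly parallel one.
\item[(b)] The 4-forms of the $\SU(3)$-invariant coclosed $\GG_2$-structures on $N(1,1)$ form a 10-dimensional manifold with two components $\widetilde\cC_\epsilon\supset\cC_\epsilon$. Every solution in $\widetilde\cC_1$ exists for all $t\geq0$ and satisfies \eqref{eq:rate.np}. Every solution starting in some open neighbourhood of $\cC_{-1}$ in $\widetilde\cC_{-1}$ exists for all $t\geq 0$ and converges after rescaling to a rotation of $\psi^{ts}$.
\end{enumerate}
\end{theorem}

We do not know whether that neighbourhood can be taken to be all of $\widetilde\cC_{-1}$.

By \cite[Theorem 1.2]{KL}, the two nearly parallel structures are sources for the rescaled Laplacian flow in the 3-parameter families. We show that every solution in the full families comes out of such a source.

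\begin{theorem}\label{thm:flow}
The Laplacian flow preserves the set of $\GG_2$-structures with $\psi\in\cC_\epsilon$. Every solution in this set extends backwards to a finite time $T$, and $(t-T)^{-3/2}\varphi(t)$ converges to a nearly parallel $\GG_2$-structure as $t\downarrow T$.
\end{theorem}

\subsection{Summary}
We describe the families in \S\ref{sec:structures} and study the coflow in \S\ref{sec:coflow}. The main step is to find a monotone quantity measuring the distance from the planar system of \cite{KL}. Monotone ratios of fibre scales are familiar from homogeneous Ricci flow \cite{IJ,Sbiti}. Here we need their rate of decrease to control all the non-planar terms, before we know that the solution stays in a compact set. Theorem \ref{thm:flow} is proved in \S\ref{sec:flow}.

\section{\texorpdfstring{$\GG_2$}{G2}-structures on 3-Sasakian 7-manifolds}\label{sec:structures}

\subsection{3-Sasakian 7-manifolds}
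We use the conventions of \cite[\S2.1]{KL}; see \cite{BG} for background. The 3-Sasakian metric is $\sum\eta_i^2+g_N$, and the $\omega_i$ are self-dual forms on the horizontal distribution $\bigcap\ker\eta_i$. For cyclic $(i,j,k)$,
\begin{equation}\label{eq:str}
\d\eta_i=-2\eta_j\wedge\eta_k-2\omega_i,\quad
\d\omega_i=-2\eta_j\wedge\omega_k+2\eta_k\wedge\omega_j,\quad
\omega_i\wedge\omega_l=2\delta_{il}\vol_N.
\end{equation}
We omit pullbacks from the notation. These equations are unchanged if both triples are rotated by the same element of $\SO(3)$.

If $M=N(1,1)$, then $N$ is $\mathbb{CP}^2$ with the reversed orientation. Its K\"ahler form gives a further horizontal 2-form $\omega_0$ with
\[
\d\omega_0=0,\qquad \omega_0\wedge\omega_i=0,\qquad\omega_0\wedge\omega_0=-2\vol_N.
\]
We include $\omega_0$ in all calculations. On any other $M$ its coefficients are to be set to zero.

\subsection{Natural \texorpdfstring{$\GG_2$}{G2}-structures}
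For $p,q\in\mathbb R$, $3\times3$ matrices $X,Y$ and $\xi,\upsilon\in\mathbb R^3$, write
\begin{align*}
[p,Y,\upsilon]&=p\,\eta_1\wedge\eta_2\wedge\eta_3-\sum_i\eta_i\wedge\Big(\sum_lY_{il}\omega_l+\upsilon_i\omega_0\Big),\\
(q,X,\xi)&=q\,\vol_N-\sum_i\eta_j\wedge\eta_k\wedge\Big(\sum_lX_{il}\omega_l+\xi_i\omega_0\Big).
\end{align*}
From \eqref{eq:str} we obtain
\begin{align}
\d[p,Y,\upsilon]&=2\big(2\tr Y,\ (p+\tr Y)I-Y-Y^T,\ -\upsilon\big),\label{eq:d3}\\
\d(q,X,\xi)&=\sum_k(X_{ij}-X_{ji})(4\eta_k\wedge\vol_N-2\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_k).\notag
\end{align}
Thus $(q,X,\xi)$ is closed exactly when $X$ is symmetric.

\begin{definition}
Let $\widetilde\cC$ be the set of forms $(q,X,\xi)$ such that $q>0$, $X$ is symmetric, $\det X>0$, and $\Gamma=XX^T-\xi\xi^T$ is positive definite. Its components are $\widetilde\cC_1$, where $X$ is positive definite, and $\widetilde\cC_{-1}$, where it is indefinite. We have $\cC_\epsilon=\widetilde\cC_\epsilon\cap\{\xi=0\}$. On $\widetilde\cC$ we put
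\[
P=q^{-1},\quad Z=X^{-1},\quad\gamma=(1-|Z\xi|^2)^{-1/2},\quad\beta=\gamma Z\xi,\quad u=Z\beta,\quad V=(q\det\Gamma)^{1/4}.
\]
Then $\gamma^2=1+|\beta|^2$ and $\Gamma^{-1}=Z^2+uu^T$.
\end{definition}

\begin{lemma}\label{lem:star}
Each $\psi=(q,X,\xi)\in\widetilde\cC$ is the dual 4-form of the $\GG_2$-structure
\begin{equation}\label{eq:phi}
\varphi=V[P,\ Z+u\beta^T,\ \gamma u].
\end{equation}
Its Hodge star is
\begin{equation}\label{eq:star}
*(q',X',\xi')=V\big[P^2q',\ \Gamma^{-1}(X'+2\nu\beta^T),\ \Gamma^{-1}(\xi'+2\gamma\nu)\big],\qquad\nu=X'\beta-\gamma\xi'.
\end{equation}
\end{lemma}

\begin{proof}
Define $\langle\cdot,\cdot\rangle$ on horizontal 2-forms by $\alpha\wedge\alpha'=2\langle\alpha,\alpha'\rangle\vol_N$. Then $\Gamma$ is the Gram matrix of the forms $\Psi_i=\sum_lX_{il}\omega_l+\xi_i\omega_0$. The claim is pointwise, so we may rotate the $\eta_i$ alone to make $\Gamma=\diag(g_i^2)$ with $g_i>0$. Define $a_i>0$ by $a_ja_k\sqrt q=g_i$, and put $e_i=a_i\eta_i$ and $\Omega_i=\sqrt q\,\Psi_i/g_i$.

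We have $\Omega_i\wedge\Omega_l=2\delta_{il}q\,\vol_N$. Since $\det X>0$, the triple $(\Omega_i)$ can be deformed to $(\sqrt q\,\omega_i)$ through triples with this property. It is therefore a standard self-dual frame for a horizontal metric with volume form $q\,\vol_N$. Hence $\psi=q\,\vol_N-\sum e_j\wedge e_k\wedge\Omega_i$ is in standard form, and is dual to $e_1\wedge e_2\wedge e_3-\sum e_i\wedge\Omega_i$.

The form $n=\sum\beta_l\omega_l+\gamma\omega_0$ is orthogonal to the $\Psi_i$ and has $\langle n,n\rangle=-1$. So the horizontal Hodge star on the span of $\omega_0,\dots,\omega_3$ is $\alpha\mapsto\alpha+2\langle\alpha,n\rangle n$. Together with $a_1a_2a_3/q=VP^2$ and $a_i/(a_ja_k)=V/g_i^2$, this gives \eqref{eq:star}. Applying \eqref{eq:star} to $\psi$ gives \eqref{eq:phi}.
\end{proof}

The only other $\GG_2$-structure with dual 4-form $\psi$ is $-\varphi$, and the sign does not affect \eqref{eq:coflow}. By \eqref{eq:d3} and \eqref{eq:phi}, $\psi^{np}$ and $\psi^{ts}$ are nearly parallel with $\lambda^2=144/5$ and $\lambda^2=16$ respectively.

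\subsection{Homogeneous \texorpdfstring{$\GG_2$}{G2}-structures}
Invariant $\GG_2$-structures on $S^7$ and $N(1,1)$ are studied in \cite{LMSS,Reidegeld}. We need the following description.

\begin{lemma}\label{lem:hom}
The 4-forms of the $\Sp(2)$-invariant coclosed $\GG_2$-structures on $S^7$ are the elements of $\cC_1\cup\cC_{-1}$. Those of the $\SU(3)$-invariant coclosed $\GG_2$-structures on $N(1,1)$ are the elements of $\widetilde\cC$.
\end{lemma}

\begin{proof}
The isotropy group acts trivially on the vertical space. It acts on the horizontal space as $\Sp(1)$ on $\mathbb H$, respectively as the unit scalars on $\mathbb C^2$. There are thus no invariant horizontal forms of odd degree. The invariant horizontal 2-forms are spanned by $\omega_1,\omega_2,\omega_3$, together with $\omega_0$ in the second case. Hence the invariant 4-forms are the forms $(q,X,\xi)$.

For an invariant $\GG_2$-structure, the vertical and horizontal spaces are orthogonal. The cross product of two vertical vectors is fixed by the isotropy group, so the vertical space is associative. Therefore $\psi$ has the standard form in the proof of Lemma \ref{lem:star}, for some vertical coframe $(e_i)$ and some standard triple $(\Omega_i)$ of invariant forms.

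The $\Omega_i$ span a definite 3-plane in a space of signature $(3,0)$ or $(3,1)$, so $q>0$ and $\Gamma>0$. The standard triples for a given horizontal orientation form a connected set, and the matrix expressing the $e_j\wedge e_k$ in terms of the $\eta_j\wedge\eta_k$ has positive determinant. Hence $\det X>0$. Finally $X$ is symmetric because $\psi$ is closed. The converse is Lemma \ref{lem:star}.
\end{proof}

\section{Laplacian coflow}\label{sec:coflow}

\subsection{The flow equations}
Set
\begin{gather*}
S_k=\tr Z^k,\qquad S=P+S_1,\qquad m_k=\beta\cdot Z^k\beta,\qquad f=2Sm_1-3m_2,\\
\Lambda=2P^2S_1+SS_2-2S_3,\qquad\Theta=\Lambda+(2P^2+S_2+f)m_1+3Sm_2-6m_3.
\end{gather*}
We use the time $\tau$ defined by $\d\tau=4V^2\d t$, and a dot denotes $\d/\d\tau$.

\begin{lemma}\label{lem:eqns}
The coflow is tangent to $\widetilde\cC$, where it takes the form
\begin{equation}\label{eq:system}
\dot q=2\tr W,\qquad\dot X=\Theta I-W-W^T,\qquad\dot\xi=-\upsilon,
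\end{equation}
with $\upsilon=\gamma(2SZ-3Z^2+fI)u$ and
\[
W=(S+m_1)Z^2-2Z^3+Suu^T-2u(Zu)^T-(Zu)u^T+\gamma^{-1}\upsilon\beta^T.
\]
Moreover,
\begin{equation}\label{eq:gamma}
-\frac{\d}{\d\tau}\log\gamma^2=2m_4+2m_1\big(\Lambda+(S_2+2P^2)m_1+Sm_2-2m_3\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:d3} and \eqref{eq:phi}, $\d\varphi=2V(q',X',\xi')$, where
\[
q'=2(S_1+m_1),\qquad X'=(S+m_1)I-2Z-u\beta^T-\beta u^T,\qquad\xi'=-\gamma u.
\]
Here $\nu=X'\beta-\gamma\xi'=S\beta-u$. Substituting $\Gamma^{-1}=Z^2+uu^T$ in \eqref{eq:star} gives $*\d\varphi=2V^2[P^2q',W,\upsilon]$. Since $P^2q'+\tr W=\Theta$, a second application of \eqref{eq:d3} gives \eqref{eq:system}.

From $\gamma^{-2}=1-|Z\xi|^2$ we get
\[
\tfrac12\frac{\d}{\d\tau}\log\gamma^2=\gamma u\cdot\dot\xi-u\cdot\dot X\beta=u\cdot(W\beta-\gamma\upsilon)+\beta\cdot Wu-\Theta m_1.
\]
Formula \eqref{eq:star} shows that $W\beta-\gamma\upsilon=-\Gamma^{-1}\nu$. Hence
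\begin{align*}
u\cdot(W\beta-\gamma\upsilon)&=m_4-Sm_3+m_2^2-Sm_1m_2,\\
\beta\cdot Wu&=Sm_3-2m_4-m_2^2+3Sm_1m_2-4m_1m_3+fm_1^2,
\end{align*}
and \eqref{eq:gamma} follows.
\end{proof}

The system is equivariant under $(X,\xi)\mapsto(AXA^T,\pm A\xi)$ for $A\in\SO(3)$. It preserves the condition $\xi=0$, and when $\xi=0$ a diagonal $X$ stays diagonal.

In general $X(\tau)$ is real analytic. By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, an analytic family of symmetric matrices in one real parameter has analytic eigenvalues and an analytic orthonormal eigenframe. The eigenvalues $z_i$ of $Z$, arranged in order, are therefore continuous and piecewise analytic. In such a frame put $w_i=\beta_i^2z_i$, so that $m_k=\sum w_iz_i^{k-1}$. Outside a discrete set of times, the rates $L_0=-\dot P/P$ and $L_i=-\dot z_i/z_i$ are
\begin{equation}\label{eq:L}
\begin{aligned}
L_0&=2P\big(SS_2-2S_3+(S_2+f)m_1+3Sm_2-6m_3\big),\\
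L_i&=z_i\big(\Theta-2(S+m_1)z_i^2+4z_i^3-2w_i(3Sz_i-6z_i^2+f)\big).
\end{aligned}
\end{equation}
They are homogeneous quartic polynomials in $(P,z_l,w_l)$, of degree at most two in $P$. Expanding them gives the following identities.

\begin{lemma}\label{lem:diff}
Suppose that $\xi=0$. For $\{i,j,k\}=\{1,2,3\}$ and $D=z_i+z_j-z_k$, we have $L_i-L_j=(z_i-z_j)B_{ij}$, where
\begin{equation}\label{eq:B}
B_{ij}=2P^2S_1-PS_1D+\tfrac12D(S_1^2+D^2)-2z_iz_j(z_i+z_j).
\end{equation}
With $U=-(z_1+z_2)$, we also have
\begin{equation}\label{eq:L03}
\begin{split}
L_0-L_3={}&(2P-z_3)\big((P+z_3)(z_1^2+z_2^2)+U(z_1-z_2)^2\big)\\
&+z_3U(2P^2-2Pz_3-z_3^2)-z_3^3(P+z_3).
\end{split}
\end{equation}
\end{lemma}

The right-hand side of \eqref{eq:system} is homogeneous of degree $-3$. So the pair $(X/q,\xi/q)$ satisfies an autonomous system in the time $s$ defined by $\d s=P^4\d\tau$. We call this the \emph{rescaled flow}.

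\subsection{Critical points and dynamics}
Introduce the scale-invariant quantities
\[
r=z_3/P,\qquad\rho=z_3/z_2,\qquad\kappa=1-\rho.
\]
The locus $\{\xi=0,\ z_1=z_2\}$ is invariant. On it, Lemma \ref{lem:diff} gives $L_0-L_3=P^2z_2^2F$ and $L_2-L_3=P^2z_2^2H$, where
\begin{align}
F&=r(5-r)+2\kappa(2-r)-\kappa^2r(1+r)\label{eq:F1}\\
&=2(2-r)(1+r)+2(r^2+2r-2)\rho-r(1+r)\rho^2,\label{eq:F2}\\
H&=(1-\rho)\big((r^2-r+2)\rho+2(2-r)\big).\label{eq:H}
\end{align}
Up to a change of time we obtain the \emph{planar system}
\begin{equation}\label{eq:planar}
r'=rF,\qquad\rho'=\rho H\qquad(r>0,\ \rho\neq0).
\end{equation}
This is the system of \cite[\S3.1]{KL} in other coordinates, and $\epsilon$ is the sign of $\rho$. We prove the facts about it that we need.

\begin{lemma}\label{lem:planar}
The only critical points of \eqref{eq:planar} are $(5,1)$ and $(1,-1)$, which correspond to $\psi^{np}$ and $\psi^{ts}$. There are no periodic orbits.
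\end{lemma}

\begin{proof}
On the invariant line $\rho=1$ we have $F=r(5-r)$. At any other critical point $\rho=2(r-2)/(r^2-r+2)$, and substitution gives
\[
0=(r^2-r+2)^2F=-2(r-1)(r-2)^2(r^3+r+6).
\]
As $\rho\neq0$, this forces $r=1$ and $\rho=-1$.

A periodic orbit in $\{\rho>0\}$ would enclose $(5,1)$ and so cross the line $\rho=1$, which is impossible. On $\{\rho<0\}$, the vector field $(rF,\rho H)/(r^2|\rho|\kappa)$ has divergence
\[
-\frac{4\kappa r^{-2}+1+\kappa^2}{|\rho|\kappa}-\frac{r^2-r+2}{r^2}<0,
\]
so Dulac's criterion applies.
\end{proof}

\begin{lemma}\label{lem:linear}
The linearisation of the rescaled flow is diagonalisable at both critical points.
\begin{enumerate}
\item[(a)] At $\psi^{np}$ we have $L_0=900$. The eigenvalues are $-400$ on trace-free matrices, $-625$ on multiples of $I$, and $-3025$ on $\xi$.
\item[(b)] At $\psi^{ts}$ we have $L_0=4$. The eigenvalues are $-1,-16,-16$ on diagonal matrices, $-16$ on the entry $X_{12}$, and $-1$ on $\xi$. The remaining two directions are tangent to the $\SO(3)$-orbit of $\psi^{ts}$ and have eigenvalue $0$.
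\end{enumerate}
\end{lemma}

\begin{proof}
Take $P=1$. By equivariance the listed subspaces are invariant. The linearised equation for $\xi/q$ has matrix $-Z^3(2SI-3Z)-L_0I$. By Lemma \ref{lem:diff}, the variation $\diag(1,-1,0)$ of $X$ has eigenvalue $-z_1B_{12}$, and so do its rotations by the stabiliser of the critical point.

At $\psi^{np}$ we have $z_i=5$, $S=16$ and $B_{12}=80$. On $\rho=1$ the equation is $\d r/\d s=r^4(5-r)$. This gives (a).

At $\psi^{ts}$ we have $Z=\diag(-1,-1,1)$, $S=0$ and $B_{12}=-16$. The Jacobian of \eqref{eq:planar} is $\left(\begin{smallmatrix}-13&6\\6&-4\end{smallmatrix}\right)$, with eigenvalues $-1$ and $-16$. This gives (b).
\end{proof}

\subsection{Long-time behaviour}
The following is the main step in the proofs of Theorems \ref{thm:main} and \ref{thm:hom}.

\begin{theorem}\label{thm:rescaled}
The rescaled flow starting in $\widetilde\cC_1$ or in $\cC_{-1}$ exists for all $s\geq0$. It converges to $\psi^{np}$ in the first case and to a rotation of $\psi^{ts}$ in the second.
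\end{theorem}

\subsubsection{Strategy}
Fix a solution of \eqref{eq:system} on its maximal interval $[0,\tau_+)$, where $\tau_+\leq\infty$. We call it \emph{almost planar} if, on some interval $[\tau_0,\tau_+)$, we have $r>0$, $-2\leq\rho\leq1$ and
\begin{equation}\label{eq:almost}
\frac{\d}{\d\tau}\log r=P^2z_2^2F+E_1,\qquad\frac{\d}{\d\tau}\log|\rho|=P^2z_2^2H+E_2,\qquad E_1,E_2\in L^1(\d\tau).
\end{equation}
We first show that this property prevents degeneration. We then verify it separately for $\epsilon=1$ and $\epsilon=-1$. The positive constants $c$ and $C$ may change from line to line.

\subsubsection{Bounds on $r$ and $\rho$}

\begin{proposition}\label{prop:bounds}
Along an almost planar solution, $r$ and $|\rho|$ are bounded above and bounded away from zero.
\end{proposition}

\begin{proof}
We use the following elementary fact. Suppose that $\Phi$ is locally absolutely continuous, that $E\in L^1$, and that $\dot\Phi\geq-|E|$ almost everywhere on some sublevel set $\{\Phi\leq a\}$. Then $\Phi\geq\min(a,\Phi(\tau_0))-\|E\|_{L^1}$.

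Since $0\leq\kappa\leq3$, equation \eqref{eq:F1} shows that $F\geq0$ for $r\leq\frac12$ and $F\leq0$ for $r\geq5$. Taking $\Phi=\pm\log r$, we see that $r$ stays in a compact interval $J\subset(0,\infty)$. All the estimates below are uniform for $r\in J$.

It remains to keep $\rho$ away from zero. Let primes denote derivatives along \eqref{eq:planar}, and put
\[
\Phi_0=\log|\rho|+\log(1+r^{-1}),\qquad\mu=r-2-2\rho.
\]
By \eqref{eq:F2} and \eqref{eq:H},
\begin{align*}
\Phi_0'=H-\frac{F}{1+r}&=\rho\,\frac{(r-2)(r^2+2r-1)}{1+r}-\rho^2(r^2-2r+2)\\
&=\tfrac83\rho^2+O(|\rho\mu|+|\rho|^3),
\end{align*}
where we substituted $r-2=\mu+2\rho$. Similarly,
\[
\mu'=rF-2\rho H=-2r(1+r)\mu+O(|\rho\mu|+\rho^2).
\]
So $(\mu^2)'\leq-c\mu^2+C\rho^4$ for small $|\rho|$. Choose $K$ large and then $\rho_0$ small. The function $\Phi=\Phi_0-K\mu^2$ then satisfies $\Phi'\geq0$ for $|\rho|\leq\rho_0$.

The derivatives of $\Phi$ with respect to $\log r$ and $\log|\rho|$ are bounded. Along our solution we therefore have $\dot\Phi\geq-C(|E_1|+|E_2|)$ whenever $|\rho|\leq\rho_0$. As $\Phi-\log|\rho|$ is bounded, this inequality holds on a sublevel set of $\Phi$. Hence $\Phi$ is bounded below, and so is $\log|\rho|$.
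\end{proof}

\begin{remark}
The boundary point $(r,\rho)=(2,0)$ represents collapse onto the nearly K\"ahler twistor space \cite[\S3.2]{KL}. The linearisation there is degenerate. The term $\frac83\rho^2$ shows that the point repels at third order, whichever sign $\rho$ has.
\end{remark}

\subsubsection{The case $\epsilon=1$}
Here we allow $\xi\neq0$. Order the eigenvalues as $z_1\geq z_2\geq z_3>0$, so that $0<\rho\leq1$ and $w_i\geq0$. Put $\delta=z_1-z_2$ and
\[
\cE=z_1(z_1^2+P^2)\delta+m_4+z_1(P^2+z_1P+z_1z_3)m_1+(z_1^2+P^2)m_1^2.
\]

\begin{proposition}\label{prop:mono}
There is a universal constant $c>0$ such that, along every solution in $\widetilde\cC_1$ and outside a discrete set of times,
\[
\cD:=-\frac{\d}{\d\tau}\log\Big(\gamma^2\,\frac{z_1}{z_2}\Big)\geq c\,\cE.
\]
\end{proposition}

\begin{proof}
The quantity $\cD$ is the sum of \eqref{eq:gamma} and $L_1-L_2$. By homogeneity we may take $(z_1,z_2,z_3)=(1,y,z)$ with $0<z\leq y\leq1$, so that $\delta=1-y$. Collecting powers of the $w_l$, we write
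\[
\cD=\delta B_{12}+\sum_lA_lw_l+\sum_{i,j}Q_{ij}w_iw_j,
\]
with $B_{12}$ as in \eqref{eq:B} and $Q$ symmetric. We estimate the three parts in turn.

\emph{The constant term.} Minimising \eqref{eq:B} over $P$ gives
\[
B_{12}\geq\tfrac12D(S_1^2+D^2)-2y(1+y)-\tfrac18S_1D^2,\qquad S_1=1+y+z,\quad D=1+y-z.
\]
The $z$-derivative of the right-hand side is $-\frac18\big(7(1+y)^2-18(1+y)z+27z^2\big)$, which is negative. Evaluating at $z=y$ gives
\begin{equation}\label{eq:B58}
B_{12}\geq\tfrac18(7-2y)\geq\tfrac58.
\end{equation}

\emph{The linear terms.} We have $\Lambda=\Lambda_+-\delta^2(1+y)$, where
\[
\Lambda_+=2P^2S_1+PS_2+z(1+y^2)+z^2(1+y-z)\geq2P^2+(1+y^2)(P+z)+z^2.
\]
From \eqref{eq:gamma} and \eqref{eq:L},
\[
A_l=2z_l^3+2\Lambda+\delta\big(2P^2+S_2+3Sz_l-6z_l^2-2(1+y+y^2)\big)+b_l,
\]
with $b_1=-6(S-2)$, $b_2=6y^2(S-2y)$ and $b_3=0$. That is,
\begin{align*}
A_1&=2+2\Lambda_++\delta(2P^2+z^2+y+y^2)-3(1+y)(P+z),\\
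A_2&=2y^3+2\Lambda_++6y^2(P+z)+\delta\big(2P^2+z^2+3y(P+z)+y+4y^2-3\big),\\
A_3&=2z^3+2\Lambda_++\delta\big(2P^2+3Pz+z(3+3y-2z)+y^2-2y-3\big).
\end{align*}
Since $3(1+y)-2(1+y^2)\leq\frac{17}8$, we obtain
\begin{equation}\label{eq:A}
\begin{aligned}
A_1&\geq2+4P^2+2z^2-\tfrac{17}8(P+z)\geq\tfrac12+2P^2,\\
A_l&\geq2z_l^3+2\Lambda_+-\delta(3+2y)\qquad(l=2,3).
\end{aligned}
\end{equation}

\emph{The quadratic terms.} These equal $2m_1\sum K_lw_l+f\sum\ell_lw_l$. Here $f=\sum f_lw_l$ with $f_l=2S-3z_l$, we have $(\ell_1,\ell_2,\ell_3)=(-1-y,\,1+y,\,1-y)$, and $K_l=S_2+2P^2+Sz_l-2z_l^2$. Explicitly,
\begin{align*}
K_1&=2P^2+P+y+z+y^2+z^2,\\
K_2&=2P^2+Py+1+y+yz+z^2,\\
K_3&=2P^2+Pz+1+y^2+z(1+y).
\end{align*}
Thus $Q_{ij}=K_i+K_j+\frac12(f_i\ell_j+f_j\ell_i)$, and
\begin{align*}
Q_{11}&=1+y+(4P^2-2Py)+(2z^2-2yz)\geq1+y-\tfrac34y^2\geq1,\\
Q_{12}&=K_1+K_2-\tfrac32(1-y^2)\geq-\tfrac12,\\
Q_{13}&=(4P^2-2Py)+\tfrac12(y-1)+P(1+z)+\tfrac12z(7+y)+z^2\geq-\tfrac12.
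\end{align*}
As polynomials in $P$ and $z$, the entries $Q_{22},Q_{23},Q_{33}$ have nonnegative coefficients. Their constant terms are $4+3y-y^2$, $4+\frac32y+\frac52y^2$ and $4$, so all three are at least $4$. With $w=w_2+w_3$, it follows that
\begin{equation}\label{eq:Q}
\sum Q_{ij}w_iw_j\geq w_1^2-w_1w+4w^2=(w_1-\tfrac12w)^2+\tfrac{15}4w^2.
\end{equation}

\emph{Conclusion.} The only negative term left is $-\delta(3+2y)w$. We have
\[
\delta(3+2y)^2=9+3y-8y^2-4y^3\leq\tfrac{297}{32},\qquad 4\cdot\tfrac58\cdot\tfrac{15}4=\tfrac{300}{32}.
\]
By the arithmetic--geometric mean inequality,
\[
\delta(3+2y)w\leq\sqrt{\tfrac{297}{300}}\,\big(\tfrac58\delta+\tfrac{15}4w^2\big).
\]
Combining this with \eqref{eq:B58}, \eqref{eq:A} and \eqref{eq:Q} gives
\[
\cD\geq c(\delta+m_1^2)+(\tfrac12+2P^2)w_1+2\sum_{l=2,3}(z_l^3+\Lambda_+)w_l.
\]
This proves the claim for $P$ in any bounded range. For large $P$ we have $B_{12}\geq P^2$ and $Q_{ij}\geq P^2$. The negative term is at least $-\frac52(\delta+m_1^2)$, so it is absorbed, and the claim follows from \eqref{eq:A}.
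\end{proof}

\begin{lemma}\label{lem:plus}
Every solution in $\widetilde\cC_1$ is almost planar, and $\gamma$ and $z_1/z_2$ are bounded along it.
\end{lemma}

\begin{proof}
Since $\gamma\geq1$ and $z_1/z_2\geq1$, Proposition \ref{prop:mono} bounds both quantities and shows that $\cE\in L^1(\d\tau)$. Let $L_\alpha^\flat$ be the value of $L_\alpha$ with $z_1$ replaced by $z_2$ and every $w_l$ replaced by zero. It suffices to show that $|L_\alpha-L^\flat_\alpha|\leq C\cE$ for $\alpha=0,2,3$.

Normalise $z_1=1$ again, so that now $z_2\geq c$. We go through the terms of \eqref{eq:L}.
\begin{itemize}
\item The part of $L_\alpha$ independent of the $w_l$ differs from $L^\flat_\alpha$ by $O((1+P^2)\delta)$.
\item The part quadratic in the $w_l$ is $O((1+P^2)m_1^2)$.
\item The coefficients of $w_1$ and $w_2$ are $O(1+P^2)$, and $w_1+w_2\leq Cm_4$.
\item The coefficient of $w_3$ is $O(P+P^2)$ in $L_0$ and $O(z_3(1+P^2))$ in $L_3$. In $L_2$ it is
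\[
z_2\big(2P^2+\delta(1+z_2)+3Sz_3-5z_3^2\big)=O(P^2+P+z_3+\delta).
\]
\end{itemize}
Since $\delta w_3\leq\delta+m_1^2$, every contribution is $O(\cE)$.
\end{proof}

\subsubsection{The case $\epsilon=-1$}
Now $\xi=0$. After a fixed rotation, $Z$ is diagonal with $z_2\leq z_1<0<z_3$, and this ordering is preserved. Recall that $U=|z_1|+|z_2|$, so $S_1=z_3-U$. The ratio $z_2/z_1$ need not be monotone at first, so we begin by finding a region that every solution enters.

\begin{lemma}\label{lem:enter}
There is a time $\tau_0<\tau_+$ such that $z_3\leq U$ on $[\tau_0,\tau_+)$.
\end{lemma}

\begin{proof}
Suppose that $S_1\geq0$ at some time, and let $\{i,j\}=\{1,2\}$. Put $D_i=z_3+z_i-z_j$. Then $D_i>S_1\geq0$ and $z_3z_i(z_3+z_i)<0$. Minimising \eqref{eq:B} over $P$ gives
\[
B_{3i}\geq\tfrac12D_i^3-\tfrac18S_1D_i^2\geq\tfrac38D_i^3.
\]
Hence
\begin{equation}\label{eq:phase1}
\frac{\d}{\d\tau}\log\frac{z_3}{|z_i|}=-(z_3-z_i)B_{3i}\leq-\tfrac38z_3D_i^3<0.
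\end{equation}
In particular $z_3/U$ is strictly decreasing when $S_1=0$, so the condition $S_1\leq0$ is preserved.

Suppose that $S_1>0$ on all of $[0,\tau_+)$. Then $cz_3\leq|z_i|\leq z_3$ by \eqref{eq:phase1}. By \eqref{eq:L03},
\[
L_0-L_3=2P^2(z_1^2+z_2^2+z_3U)+O(Pz_3^3+z_3^4),
\]
which is positive when $P/z_3$ is large. So $P/z_3$ is bounded, and therefore $|L_\alpha|\leq Cz_3^4$ for every $\alpha$.

Since $D_1+D_2=2z_3$, inequality \eqref{eq:phase1} shows that the positive function $\log(z_3^2/(z_1z_2))$ decreases at rate at least $\frac38z_3^4$. Thus $z_3^4\in L^1(\d\tau)$, and $\log P$ and the $\log|z_i|$ are bounded. The solution then stays in a compact subset of $\cC_{-1}$, so $\tau_+=\infty$ and $z_3\geq c$. This contradicts $z_3^4\in L^1$.
\end{proof}

\begin{lemma}\label{lem:minus}
Every solution in $\cC_{-1}$ is almost planar. On $[\tau_0,\tau_+)$ it satisfies
\begin{equation}\label{eq:phase2}
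\frac{\d}{\d\tau}\log\frac{z_2}{z_1}\leq-\tfrac12U^3|z_1-z_2|.
\end{equation}
\end{lemma}

\begin{proof}
On this interval $z_3\leq U\leq2|z_2|$, so $-2\leq\rho<0$. In the formula for $B_{12}$ we have $S_1\leq0$ and $D=-(U+z_3)<0$, so the terms containing $P$ are nonpositive. Therefore
\[
B_{12}\leq-(U+z_3)(U^2+z_3^2)+2z_1z_2U\leq-\tfrac12U^3.
\]
This gives \eqref{eq:phase2}. Since $z_2/z_1\geq1$, it follows that $U^3|z_1-z_2|\in L^1(\d\tau)$.

If $P\geq2z_3$, then \eqref{eq:L03} and $U\geq z_3$ give
\[
L_0-L_3\geq z_3^2(2P+z_3)(P-2z_3)\geq0.
\]
So $P\leq Cz_3$, and all of $P,z_1,z_2,z_3$ are $O(U)$. Replacing $z_1$ by $z_2$ thus changes each quartic $L_\alpha$ by $O(U^3|z_1-z_2|)$, which is integrable. This proves \eqref{eq:almost}.
\end{proof}

\subsubsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:rescaled}]
By Lemmas \ref{lem:plus} and \ref{lem:minus} and Proposition \ref{prop:bounds}, the quantities $\gamma$, $z_1/z_2$, $r$ and $|\rho|$ are bounded above and away from zero. So the rescaled flow stays in a compact subset of its domain and exists for all $s\geq0$.

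Let $h=\log\gamma^2+|\log(z_1/z_2)|$. On this compact set, Proposition \ref{prop:mono} and \eqref{eq:phase2} give $\d h/\d s\leq-ch$ for almost all large $s$. The $\omega$-limit set of the solution is therefore a nonempty compact invariant subset of $\{\xi=0,\ z_1=z_2\}$.

The orbit of any point of this set is a precompact orbit of \eqref{eq:planar}. By the Poincar\'e--Bendixson theorem and Lemma \ref{lem:planar}, its closure contains the nearly parallel critical point. Hence so does the $\omega$-limit set. By Lemma \ref{lem:linear}, this point is a sink for the rescaled flow on $\widetilde\cC_1$ if $\epsilon=1$, and for the rescaled flow on diagonal matrices if $\epsilon=-1$. The solution therefore converges to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The argument also applies to solutions in $\widetilde\cC_1$. Let $(k,L_*)=(400,900)$ if $\epsilon=1$, and $(k,L_*)=(1,4)$ if $\epsilon=-1$. The linearisation at the sink is diagonalisable with largest eigenvalue $-k$. So the rescaled flow converges at rate $O(e^{-ks})$, and this order is exact for solutions off the strong stable manifold.

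Write $V^2=q^{7/2}v$ and $L_0=q^{-4}\widehat L_0$, where $v$ and $\widehat L_0$ are smooth scale-invariant functions. Then
\[
\frac{\d}{\d s}\log q=\widehat L_0=L_*+O(e^{-ks}),\qquad\frac{\d t}{\d s}=\frac{\sqrt q}{4v}.
\]
Hence $t$ is comparable to $e^{L_*s/2}$ for large $s$, and the coflow exists for all $t\geq0$. Moreover $e^{-ks}$ is comparable to $t^{-\alpha}$, where $\alpha=2k/L_*$ equals $\frac89$ or $\frac12$.

The limit of $v$ is $\frac1{125}$ or $1$ respectively, so
\[
\frac{\d\sqrt q}{\d t}=2v\widehat L_0=a+O(t^{-\alpha}),\qquad a=\tfrac{72}5\ \text{ or }\ a=8.
\]
Since $\alpha<1$, we get $t^{-2}q=a^2+O(t^{-\alpha})$. This proves \eqref{eq:rate.np} and \eqref{eq:rate.ts}. A better exponent for $t^{-2}\psi$ would give a better exponent for $X/q$, which is impossible off the strong stable manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
(a) The automorphism group of a $\GG_2$-structure on $S^7$ is compact, and if it is transitive then so is its identity component. By Montgomery--Samelson \cite{MS} and Borel \cite{Borel}, an effective transitive action of a compact connected Lie group on $S^7$ is equivalent to the standard linear action of one of
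\[
\SO(8),\quad\mathrm{Spin}(7),\quad\mathrm U(4),\quad\SU(4),\quad\Sp(2)\Sp(1),\quad\Sp(2)\mathrm U(1),\quad\Sp(2).
\]
Each of these contains a conjugate of the standard $\Sp(2)$. So, after a diffeomorphism, Lemma \ref{lem:hom} and Theorem \ref{thm:main} apply.

(b) The description of the invariant structures is Lemma \ref{lem:hom}, and the statement about $\widetilde\cC_1$ was proved above. For $\widetilde\cC_{-1}$ we use the following standard result \cite[Theorem 2.1]{PSZ}. Suppose that a smooth vector field vanishes on a submanifold, and that at a point of this submanifold the tangent space is the kernel of the linearisation. Suppose also that $0$ is a semisimple eigenvalue there and that all the other eigenvalues have negative real part. Then every solution starting nearby converges exponentially to a point of the submanifold.

By Lemma \ref{lem:linear}(b), this applies to the $\SO(3)$-orbit of $\psi^{ts}$. Its basin of attraction is therefore open, and it contains $\cC_{-1}$ by Theorem \ref{thm:rescaled}. The passage from $s$ to $t$ is the same as before.
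\end{proof}

\section{Laplacian flow}\label{sec:flow}

In the 3-parameter families, the rescaled Laplacian flow is the rescaled coflow run backwards \cite[\S4.2]{KL}. The same holds in $\cC_\epsilon$, and this gives our last result.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
After a rotation, and a change of sign if necessary, we have $\varphi=[p,Y,0]$ with $p=VP$ and $Y=VZ$ diagonal. Every form $[p,Y,0]$ with $Y$ diagonal, $p>0$ and $\det Y>0$ arises in this way. Since $\Delta_\varphi\varphi=*\Delta_\psi\psi$, equations \eqref{eq:star} and \eqref{eq:system} show that the Laplacian flow is
\[
\frac{\d}{\d t}\log p=4V^2L_0,\qquad\frac{\d}{\d t}\log|Y_{ii}|=4V^2L_i.
\]
In particular it preserves the family. The entries $X_{ii}/q=p/Y_{ii}$ have logarithmic derivative $4V^2(L_0-L_i)$, which is minus their logarithmic derivative under the coflow.

Backwards in time, $X/q$ therefore follows the rescaled coflow, and it converges by Theorem \ref{thm:rescaled}. In terms of the rescaled time $s\to\infty$, we have $\d\log p/\d s=-\widehat L_0\to-L_*$, so $p\to0$. On the other hand,
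\[
\frac{\d}{\d t}\,p^{2/3}=\tfrac83v^{4/3}\widehat L_0
\]
tends to a positive constant. Hence $p$ reaches zero at a finite time $T$, and $(t-T)^{-3/2}p$ has a positive limit. As $\varphi/p=[1,qZ,0]$ converges to a nearly parallel structure, the result follows.
\end{proof}

\end{document}
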